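\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,enumerate}
\usepackage{algorithm,algpseudocode,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\d}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}
\title{Convergence of Smoothed Reflow to Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reflow repeatedly replaces a coupling between a latent and a target distribution by the endpoint coupling of its rectified flow. With velocities restricted to gradients, it was proposed as a solver for optimal transport. However, this iteration has non-optimal fixed points, and the known convergence theorems assume regularity of the iterates. We prove that a vanishing amount of noise in the latent variable removes these assumptions. If the latent distribution is Gaussian and the noise variances tend to zero without being summable, then the whole sequence converges to the optimal transport plan. This holds for every target with finite second moment and every initial coupling, with or without minibatch optimal transport, and it answers a question of Hertrich, Chambolle and Delon. Finally, we show that no fixed batch size $N$ can replace the noise, but that minibatch optimal transport alone brings the optimality gap down to $O(N^{-2})$, uniformly in the dimension.
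\end{abstract}

\section{Introduction}

Flow-based generative models produce samples of a target distribution $\mu_1$ on $\R^d$ by moving samples of a latent distribution $\mu_0$, usually a standard Gaussian, along a learned velocity field. Among all such motions, the one given by quadratic optimal transport (OT) is distinguished. It has the least kinetic energy, and its trajectories are straight, so that a single Euler step integrates it exactly.
\smallskip

Rectified flows \cite{LGL,Liu}, see also \cite{AV,Lipman}, learn a velocity field by regression. Let $\Gamma(\mu_0,\mu_1)$ be the set of couplings of $\mu_0$ and $\mu_1$. Given $\gamma\in\Gamma(\mu_0,\mu_1)$, one minimizes
\begin{equation}\label{eq:loss}
\cL(v_t|\gamma)\coloneqq\int_0^1\int\|v_t((1-t)x+ty)-(y-x)\|^2\,\d\gamma(x,y)\,\d t .
\end{equation}
The flow of the minimizer defines a new coupling of the same marginals, and the iteration of this step is called reflow. It never increases the cost or, equivalently, the optimality gap,
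\[
\cC(\gamma)\coloneqq\int\|x-y\|^2\,\d\gamma(x,y),\qquad \cG(\gamma)\coloneqq\cC(\gamma)-W_2^2(\mu_0,\mu_1).
\]
Liu \cite{Liu} restricted \eqref{eq:loss} to gradient fields and asked whether the gap then tends to zero. Hertrich, Chambolle and Delon \cite{HCD} showed that it need not, even for Gaussian $\mu_0$. The interpolated measures can break into pieces, and the gradient constraint does not connect different pieces.

The positive results exclude this behavior by assumption. Wang, Xu, Liu and Zhou \cite{WXLZ} prove convergence to OT if both marginals have full support and the potentials of all iterates satisfy uniform local $C^{2+\alpha}$ bounds and an integrability condition. Chambolle and Hertrich \cite{CH} combine reflow with minibatch OT \cite{Pooladian,Tong} of a fixed batch size $N$. They prove that limit points are $N$-cyclically monotone, and that under the gradient constraint they are optimal if the reciprocals of the interpolated densities converge weakly in $L^1_{\rm loc}$. They leave open the problem of finding conditions that can be verified. Other routes to OT let the batch size tend to infinity \cite{BDN} or optimize over convex potentials \cite{KMGK}, while the analogous iteration for stochastic differential equations converges to an entropically regularized plan \cite{SDCD}.

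A simple remedy was suggested in \cite[Section 5]{HCD} under the name smoothed rectification. Between two steps, the latent variable $X$ is replaced by $\sqrt{1-\eta^2}\,X+\eta Z$ with an independent standard Gaussian $Z$. This preserves both marginals. The authors of \cite{HCD} bound the loss along this iteration and observe convergence to OT in a numerical example. Whether it converges to OT in general is left open there.

\paragraph{Outline and Contributions.} In this paper we prove that it does, with no assumption on the iterates and none on the target beyond a finite second moment.
\smallskip

In Section~\ref{sec:main} we state this result as Theorem~\ref{thm:main}. The noise levels only have to satisfy $\eta_n\to0$ and $\sum_n\eta_n^2=\infty$. Minibatch OT steps are allowed but not needed, and a class of non-Gaussian latent distributions is covered as well. We deduce the theorem from a rigidity statement: couplings whose loss after smoothing at level $\eta$ is $O(\eta^2)$ approach the optimal plan as $\eta\to0$.
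\smallskip

In Section~\ref{sec:rigidity} we prove this rigidity statement. The starting point is an elementary bound on the relative velocity of two lines which pass within distance $\eta$ of each other. It leads to a limit map of bounded variation, whose derivative we show to be symmetric and positive semidefinite. The singular part of the derivative is handled by Alberti's rank-one theorem.
\smallskip

In Section~\ref{sec:nonoise} we return to the noise-free algorithms of \cite{CH}. For every batch size $N$ we construct a non-optimal fixed point with Gaussian latent distribution, so that the noise cannot be omitted. On the other hand, we bound the gap of every limit point by $O(N^{-2})$ with an explicit constant. Section~\ref{sec:conclusions} lists limitations and open questions, and the appendix contains the construction of the fixed point.

\section{Reflow with Noise Injection}\label{sec:main}

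Throughout, $\mu_0$ and $\mu_1$ have finite second moments and $\mu_0$ has a continuous positive density $p$ on $\R^d$. By Brenier's theorem \cite[Thm 2.12]{Villani}, there is a unique optimal plan $\gamma^*=(\Id,T)_\#\mu_0$, and any coupling induced by the gradient of a convex function equals $\gamma^*$. The set $\Gamma(\mu_0,\mu_1)$ is weakly compact, and weak convergence in it is equivalent to $W_2$-convergence. In particular, $\cG$ is continuous on this set.

\subsection{Gradient Constraint and Minibatch OT}

We use the weak formulation of \cite{CH}, which does not require the flow to be unique. Let $\mu_t$ be the law of $(1-t)x+ty$ under $\gamma$, and let $\mathrm T_{\mu_t}$ be the closure of $\{\nabla\varphi:\varphi\in C_c^\infty(\R^d)\}$ in $L^2(\mu_t)$. We denote by $v_t^p$ a Borel minimizer of \eqref{eq:loss} subject to $v_t\in\mathrm T_{\mu_t}$ and set
\[
\cL_p(\gamma)\coloneqq\cL(v^p_t|\gamma).
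\]
By \cite[Prop 8]{HCD}, this minimizer exists, is given by orthogonal projection for a.e.\ $t$, and solves the continuity equation with $\mu_t$. By \cite[Thm 8.2.1]{AGS}, there is thus a probability measure $\Lambda$ on the solutions of $\dot\lambda(t)=v_t^p(\lambda(t))$ under which $\lambda(t)$ has law $\mu_t$ for every $t$. The set $\cR_p(\gamma)\subset\Gamma(\mu_0,\mu_1)$ consists of the laws of $(\lambda(0),\lambda(1))$ under all such $\Lambda$. For $\gamma'\in\cR_p(\gamma)$, Jensen's inequality and Pythagoras' theorem give
\begin{equation}\label{eq:descent}
\cC(\gamma')\le\int_0^1\|v_t^p\|^2_{L^2(\mu_t)}\,\d t=\cC(\gamma)-\cL_p(\gamma).
\end{equation}

For minibatch OT, we draw $N$ independent pairs from $\gamma$, rematch them by an optimal assignment, and denote by $\cF_N(\gamma)$ the law of a uniformly chosen new pair. This operator preserves the marginals and does not increase the cost \cite[Prop 8]{CH}. The case $\cF_1(\gamma)=\gamma$ corresponds to no minibatch OT.

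\subsection{Smoothing Kernels}

We need only three properties of the noise.

\begin{definition}\label{def:kernel}
Markov kernels $P_\eta(x,\d x')$ on $\R^d$, $\eta\in(0,1]$, are called smoothing kernels for $\mu_0$ if the following holds.
\begin{enumerate}[(i)]
\item Each $P_\eta$ leaves $\mu_0$ invariant.
\item There is $\kappa$ such that $x\mapsto\int(x'-x)P_\eta(x,\d x')$ has norm at most $\kappa\eta^2$ in $L^2(\mu_0)$.
\item For each $R$ there is $a_R>0$ such that, for all $\|x\|\le R$ and all $\eta$, the measure $P_\eta(x,\cdot)$ dominates $a_R$ times the uniform distribution on $B_\eta(x)$.
\end{enumerate}
We write $\gamma^\eta\in\Gamma(\mu_0,\mu_1)$ for the law of $(x',y)$, where $(x,y)\sim\gamma$ and $x'\sim P_\eta(x,\cdot)$.
\end{definition}

\begin{example}
For $\mu_0=\mathcal N(0,I)$, take $P_\eta(x,\cdot)=\mathcal N(\sqrt{1-\eta^2}\,x,\eta^2I)$ as in \cite{HCD}. Then (ii) holds with $\kappa=\sqrt d$. For $\|x\|\le R$, the density on $B_\eta(x)$ is at least $(2\pi\eta^2)^{-d/2}e^{-(1+R)^2/2}$, which gives (iii).

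More generally, let $p=e^{-V}$ with $V\in C^1(\R^d)$, and assume that $\omega(x)\coloneqq\sup_{B_1(x)}\|\nabla V\|$ belongs to $L^2(\mu_0)$. Consider the Metropolis step which proposes a uniform point $x'\in B_\eta(x)$ and accepts it with probability $\min\{1,p(x')/p(x)\}\ge e^{-\eta\omega(x)}$. It satisfies (i) and (iii). Since the proposal is centered at $x$, the drift is at most $\eta^2\omega(x)$, which gives (ii).
\end{example}

By (i) and (ii), smoothing increases the cost by at most $B\eta^2$, where $B\coloneqq2\kappa(\int\|y\|^2\d\mu_1)^{1/2}$. Together with \eqref{eq:descent}, we obtain
\begin{equation}\label{eq:step}
\cG(\gamma')\le\cG(\gamma)+B\eta^2-\cL_p(\gamma^\eta)\qquad\text{for all }\gamma'\in\cR_p(\gamma^\eta).
\end{equation}

\subsection{Convergence of the Iterates}

We study Algorithm~\ref{alg:smoothed}. For Gaussian noise and $N_n=1$ it is the smoothed rectification of \cite{HCD}. Without the smoothing step it is Algorithm 2 of \cite{CH}.

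\begin{algorithm}[ht]
\begin{algorithmic}
\State Given: $\gamma_0\in\Gamma(\mu_0,\mu_1)$, noise levels $\eta_n\in(0,1]$, batch sizes $N_n\ge1$
\For{$n=0,1,2,\dots$}
\State $\bar\gamma_n=\cF_{N_n}(\gamma_n)$\Comment{optional minibatch OT}
\State $\gamma_{n+1}\in\cR_p(\bar\gamma_n^{\eta_n})$\Comment{smoothing and reflow}
\EndFor
\end{algorithmic}
\caption{Smoothed Reflow with Gradient Constraint}\label{alg:smoothed}
\end{algorithm}

\begin{theorem}[Convergence to Optimal Transport]\label{thm:main}
Let $P_\eta$ be smoothing kernels for $\mu_0$, and let $\mu_1$ be any probability measure with finite second moment. Every sequence generated by Algorithm~\ref{alg:smoothed} has the following properties.
\begin{enumerate}[(i)]
\item For each $\epsilon>0$ there is $\eta_*>0$, depending only on $\epsilon$, the marginals and the kernels, such that $\sup_n\eta_n\le\eta_*$ implies
\[
\cG(\gamma_n)\le\max\Big\{\epsilon,\ \cG(\gamma_0)-\sum_{j<n}\eta_j^2\Big\}\quad\text{for all }n.
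\]
\item If $\eta_n\to0$ and $\sum_n\eta_n^2=\infty$, then $W_2(\gamma_n,\gamma^*)\to0$ and $\int\|y-T(x)\|^2\d\gamma_n(x,y)\to0$.
\end{enumerate}
\end{theorem}

For instance, part (ii) applies to $\eta_n^2=1/(n+1)$. In view of \eqref{eq:step}, we have to show that, away from $\gamma^*$, the loss exceeds any fixed multiple of $\eta^2$. This is the content of the next theorem, which we prove in Section~\ref{sec:rigidity}.

\begin{theorem}[Rigidity]\label{thm:rigidity}
Let $\gamma_k\in\Gamma(\mu_0,\mu_1)$ and $\eta_k\to0$. If $\cL_p(\gamma_k^{\eta_k})\le A\eta_k^2$ for some $A>0$ and all $k$, then $\gamma_k\rightharpoonup\gamma^*$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) There is $\eta_*>0$ with $B\eta_*^2\le\epsilon/2$ such that
\[
\cL_p(\gamma^\eta)\ge(B+1)\eta^2\quad\text{whenever}\quad\cG(\gamma)\ge\epsilon/2\ \text{ and }\ \eta\le\eta_*.
\]
Otherwise we would find a sequence contradicting Theorem~\ref{thm:rigidity}. We now apply \eqref{eq:step} to $\bar\gamma_n$. If $\cG(\bar\gamma_n)\ge\epsilon/2$, then $\cG(\gamma_{n+1})\le\cG(\bar\gamma_n)-\eta_n^2\le\cG(\gamma_n)-\eta_n^2$. If $\cG(\bar\gamma_n)<\epsilon/2$, then $\cG(\gamma_{n+1})\le\epsilon$. The claim follows by induction.

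(ii) Applying (i) to the tails of the sequence gives $\cG(\gamma_n)\to0$. By compactness and uniqueness of the optimal plan, $\gamma_n\to\gamma^*$ in $W_2$. For any bounded continuous map $S$, it follows that
\[
\limsup_n\|y-T(x)\|_{L^2(\gamma_n)}\le\|y-S(x)\|_{L^2(\gamma^*)}+\|S-T\|_{L^2(\mu_0)}=2\|S-T\|_{L^2(\mu_0)},
\]
and the right side can be made arbitrarily small.
\end{proof}

The counterexamples of \cite{HCD} show that $\cL_p(\gamma)=0$ does not characterize optimality. After smoothing, the loss does characterize it.

\begin{corollary}
A coupling $\gamma$ is optimal if and only if $\liminf_{\eta\to0}\eta^{-2}\cL_p(\gamma^\eta)<\infty$. In this case, $\cL_p(\gamma^\eta)\le B\eta^2$ for all $\eta$.
\end{corollary}
\begin{proof}
If $\cG(\gamma)=0$, the bound follows from \eqref{eq:step} and $\cG(\gamma')\ge0$. The converse is Theorem~\ref{thm:rigidity} for a constant sequence.
\end{proof}

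\section{Rigidity of Couplings with Small Loss}\label{sec:rigidity}

In this section we prove Theorem~\ref{thm:rigidity}. By compactness we may assume that $\gamma_k\rightharpoonup\gamma$, and we have to show that $\gamma=\gamma^*$. We pass to subsequences without relabeling.

It is convenient to work with the measures $m_k\coloneqq p(x)^{-1}\gamma_k$, whose first marginal is the Lebesgue measure. We write $C_R$ for constants which may depend on a radius $R$, on $A$, on the marginals and on the kernels, but not on $k$. For example, $\int_{\|x\|\le R}\|y\|^2\d m_k\le C_R$. We fix an even probability density $K\in C_c^\infty(B_{1/2})$ and set $K_k(w)\coloneqq\eta_k^{-d}K(w/\eta_k)$. The Lebesgue measure of a set $E$ is denoted by $|E|$.

\subsection{Pairs of Lines}

We first change time such that a pair $(x,y)$ moves along the half-line $x+sy$, $s\ge0$. Let $v^p_{k,t}$ be the constrained minimizer for $\gamma_k^{\eta_k}$. For $s=t/(1-t)$, define
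\[
b_{k,s}(w)\coloneqq(1-t)\big(w+v^p_{k,t}((1-t)w)\big).
\]
Then $b_{k,s}(x+sy)-y=(1-t)\big(v^p_{k,t}((1-t)x+ty)-(y-x)\big)$ and $\d s=(1-t)^{-2}\d t$. Hence
\begin{equation}\label{eq:timechange}
\int_0^\infty\int\|b_{k,s}(x+sy)-y\|^2\,\d\gamma_k^{\eta_k}(x,y)\,\d s=\cL_p(\gamma_k^{\eta_k})\le A\eta_k^2 .
\end{equation}
Moreover, for a.e.\ $s$, the field $b_{k,s}$ is a limit of gradients of smooth functions, in $L^2$ of the law of $x+sy$ under $\gamma_k^{\eta_k}$. This fact is used only in Lemma~\ref{lem:sym}.

To each line we assign the normalized loss in a tube around it,
\[
\ell_k(x,y)\coloneqq1+\frac{4^{d+1}}{\eta_k^2}\int_0^\infty\fint_{B_{\eta_k}(x+sy)}\|b_{k,s}(w)-y\|^2\,\d w\,\d s\ \in[1,\infty].
\]
By Definition~\ref{def:kernel}(iii) and \eqref{eq:timechange}, we have
\begin{equation}\label{eq:ell}
\int_{\|x\|\le R}\ell_k\,\d m_k\le C_R .
\end{equation}
The following estimate resembles the pointwise inequality for Sobolev functions in \cite{Hajlasz}. It holds at a single length scale, but at all times.

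\begin{lemma}\label{lem:pair}
If $\|(x+s_0y)-(\tilde x+s_0\tilde y)\|\le\eta_k$ for some $s_0\ge0$, then
\[
\|y-\tilde y\|\le\eta_k\big(\ell_k(x,y)+\ell_k(\tilde x,\tilde y)\big).
\]
\end{lemma}
\begin{proof}
Write $\eta=\eta_k$ and assume that $\delta\coloneqq\|y-\tilde y\|>0$. For $s_0\le s\le s_0+\eta/(2\delta)$, the points $x+sy$ and $\tilde x+s\tilde y$ have distance at most $3\eta/2$. The balls of radius $\eta$ around them therefore contain a common ball of radius $\eta/4$. Since $\|b-y\|^2+\|b-\tilde y\|^2\ge\delta^2/2$ for every $b\in\R^d$, we get
\[
\ell_k(x,y)+\ell_k(\tilde x,\tilde y)\ge\frac{4^{d+1}}{\eta^2}\cdot\frac{\eta}{2\delta}\cdot4^{-d}\cdot\frac{\delta^2}{2}=\frac\delta\eta.\qedhere
\]
\end{proof}

\subsection{The Limit Map}

Applying Lemma~\ref{lem:pair} at time zero, we obtain compactness of the local averages
\[
u_k(w)\coloneqq\int K_k(w-x)\,y\,\d m_k(x,y).
\]

\begin{lemma}\label{lem:bv}
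Along a subsequence, $u_k\to u$ in $L^1_{\rm loc}$ for some $u\in BV_{\rm loc}(\R^d;\R^d)$, and it holds $\gamma=(\Id,u)_\#\mu_0$.
\end{lemma}
\begin{proof}
For every $w$, we have $\int K_k(w-x)\d m_k=1$ and $\int\nabla K_k(w-x)\d m_k=0$. By Jensen's inequality, $u_k$ is bounded in $L^2(B_R)$. Put $\hat\ell_k(w)\coloneqq\int K_k(w-x)\ell_k(x,y)\d m_k$, so that $\int_{B_R}\hat\ell_k\le C_R$ by \eqref{eq:ell}. Averaging Lemma~\ref{lem:pair} with $s_0=0$ over $(\tilde x,\tilde y)$ gives
\begin{equation}\label{eq:osc}
\|y-u_k(w)\|\le\eta_k\big(\ell_k(x,y)+\hat\ell_k(w)\big)\qquad\text{if }\|x-w\|\le\eta_k/2 .
\end{equation}
Now $\nabla u_k(w)=\int(y-u_k(w))\otimes\nabla K_k(w-x)\,\d m_k$ and $\|\nabla K_k\|_{L^1}=\|\nabla K\|_{L^1}/\eta_k$. Hence \eqref{eq:osc} and \eqref{eq:ell} yield $\int_{B_R}\|\nabla u_k\|\le C_R$. The compactness theorem in $BV$ provides the subsequence and the limit $u$.

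Let $\psi\in C_c^1(\R^d\times\R^d)$ and choose $R$ such that $\psi(x,y)=0$ for $\|x\|\ge R-1$. Again by \eqref{eq:osc},
\begin{multline*}
\Big|\int\psi\,\d m_k-\int\psi(w,u_k(w))\,\d w\Big|\\
\le\int_{B_R}\int K_k(w-x)\,|\psi(x,y)-\psi(w,u_k(w))|\,\d m_k\,\d w\le C_R\|\nabla\psi\|_\infty\eta_k .
\end{multline*}
In the limit, $\int\psi(x,y)p(x)^{-1}\d\gamma=\int\psi(w,u(w))\,\d w$, which is the claim.
\end{proof}

Next, we use the gradient constraint at times of order $\eta_k^2$. At these times, all lines except very fast ones have moved by less than the noise level. Since $\mu_1$ has a finite second moment, the fast lines can be removed by a cutoff which is small in $H^1$.

\begin{lemma}\label{lem:sym}
The matrix-valued measure $Du$ is symmetric.
\end{lemma}
\begin{proof}
Fix $\zeta\in C_c^\infty(B_R)$, an antisymmetric matrix $J$ and a number $M\ge1$. We have to show that $\int\langle J\nabla\zeta,u\rangle\,\d w=0$. The constants $C_R$ below do not depend on $M$.

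By \eqref{eq:timechange}, there are $s_k\in(0,M\eta_k^2)$ and $g_k\in C^\infty(\R^d)$ such that
\[
\int\|\nabla g_k(x+s_ky)-y\|^2\,\d\gamma_k^{\eta_k}\le2A/M .
\]
Let $S_k\coloneqq\{(x,y):\|y\|\le1/(2M\eta_k)\}$. For $(x,y)\in S_k$ we have $B_{\eta_k/2}(x)\subset B_{\eta_k}(x+s_ky)$. Thus Definition~\ref{def:kernel}(iii) implies
\begin{equation}\label{eq:fit}
\int_{S_k}\int_{B_R}K_k(w-x)\|\nabla g_k(w)-y\|^2\,\d w\,\d m_k\le C_R/M .
\end{equation}

Let $f_k\in[0,1]$ be the density of the first marginal of $m_k$ restricted to the complement of $S_k$, and put $\beta_k\coloneqq K_k*f_k$. By Chebyshev's inequality,
\[
\int_{B_{R+1}}f_k^2\le\int_{B_{R+1}}f_k\le C_RM^2\eta_k^2\int_{\|y\|>1/(2M\eta_k)}\|y\|^2\,\d\mu_1=o(\eta_k^2)
\]
as $k\to\infty$. By Young's convolution inequality, both $\beta_k$ and $\nabla\beta_k$ tend to zero in $L^2(B_R)$. Therefore
\[
h_k\coloneqq(1-\beta_k)J\nabla\zeta-2\zeta J\nabla\beta_k\to J\nabla\zeta\quad\text{in }L^2(B_R).
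\]
The field $(1-\beta_k)h_k=J\nabla\big(\zeta(1-\beta_k)^2\big)$ is smooth, compactly supported and divergence-free. Since $1-\beta_k(w)=\int_{S_k}K_k(w-x)\d m_k$, this gives
\[
\int_{S_k}\int K_k(w-x)\langle h_k(w),\nabla g_k(w)\rangle\,\d w\,\d m_k=0 .
\]
Set $\tilde u_k(w)\coloneqq\int_{S_k}K_k(w-x)\,y\,\d m_k$. The last identity, \eqref{eq:fit} and the Cauchy--Schwarz inequality show that
\[
\Big|\int\langle h_k,\tilde u_k\rangle\,\d w\Big|\le\|h_k\|_{L^2}\,(C_R/M)^{1/2}.
\]
The functions $\tilde u_k$ are bounded in $L^2(B_R)$, and
\[
\|u_k-\tilde u_k\|_{L^1(B_R)}\le C_R\int_{\|y\|>1/(2M\eta_k)}\|y\|\,\d\mu_1\to0 .
\]
So $\tilde u_k\rightharpoonup u$ weakly in $L^2(B_R)$, and we obtain $|\int\langle J\nabla\zeta,u\rangle\,\d w|\le\|J\nabla\zeta\|_{L^2}(C_R/M)^{1/2}$. Letting $M\to\infty$ concludes the proof.
\end{proof}

\subsection{Bounds on Compression}

So far we know that $u$ is a gradient. To obtain convexity of its potential, we use Lemma~\ref{lem:pair} at positive times. It limits how much the maps
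\[
\Phi_s(x)\coloneqq x+su(x)
\]
can compress the Lebesgue measure. We need two bounds, a rough one for all $s$ and one with the sharp constant as $s\to0$.

By \eqref{eq:ell}, the laws of $(x,y,\ell_k(x,y))$ under $\gamma_k$ are tight on $\R^d\times\R^d\times[1,\infty)$. Along a subsequence they converge weakly. By Lemma~\ref{lem:bv} and disintegration, the limit is the law of $(x,u(x),r)$, where $x\sim\mu_0$ and $r\sim\nu_x$ for some probability measures $\nu_x$ on $[1,\infty)$. For every non-negative lower semicontinuous function $F$, we then have
\begin{equation}\label{eq:lsc}
\int\!\!\int F(x,u(x),r)\,\d\nu_x(r)\,\d x\le\liminf_k\int F(x,y,\ell_k(x,y))\,\d m_k .
\end{equation}
In particular, $\bar\ell(x)\coloneqq\int r\,\d\nu_x(r)$ is locally integrable. It is important that $\bar\ell$ is a function: concentration of $\ell_k$ on small sets is lost in this limit.

\begin{lemma}\label{lem:compress}
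Let $c\coloneqq3\|\nabla K\|_\infty|B_{1/2}|$. For all $s>0$, $L>1$ and non-negative $\zeta\in C_c(\R^d)$, it holds
\begin{align}
\int\zeta(\Phi_s(x))\,\nu_x([1,L))\,\d x&\le(2+4sL)^d\int\zeta\,\d w,\label{eq:rough}\\
\int\!\!\int\zeta(\Phi_s(x))\,(1-csr)_+\,\d\nu_x(r)\,\d x&\le\int\zeta\,\d w.\label{eq:sharp}
\end{align}
\end{lemma}
\begin{proof}
Write $\eta=\eta_k$ and let $E_w\coloneqq\{(x,y):\|x+sy-w\|\le\eta/2\}$. Lemma~\ref{lem:pair} applies to any two elements of $E_w$.

\textbf{Step 1:} Any two elements of $E_w\cap\{\ell_k<L\}$ satisfy $\|y-\tilde y\|\le2L\eta$, and hence $\|x-\tilde x\|\le(1+2sL)\eta$. Since the first marginal of $m_k$ is the Lebesgue measure, we get
\[
m_k(E_w\cap\{\ell_k<L\})\le(2+4sL)^d|B_{\eta/2}| .
\]
Multiplying by $\zeta(w)/|B_{\eta/2}|$ and integrating in $w$ gives, for every $R$,
\[
\int_{\|x\|<R,\ \ell_k<L}\Big(\fint_{B_{\eta/2}(x+sy)}\zeta\Big)\,\d m_k\le(2+4sL)^d\int\zeta\,\d w .
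\]
The inner mean differs from $\zeta(x+sy)$ by $o(1)$, uniformly in $(x,y)$. We apply \eqref{eq:lsc} and let $R\to\infty$ to obtain \eqref{eq:rough}.

\textbf{Step 2:} Let $S\coloneqq\{(x,y):\|x\|<R,\ cs\,\ell_k(x,y)\le1\}$. We claim that, for every $w$,
\begin{equation}\label{eq:pointwise}
\int_S\Big(K_k(w-x-sy)-cs\,\ell_k(x,y)\frac{1_{E_w}(x,y)}{|B_{\eta/2}|}\Big)\,\d m_k\le1 .
\end{equation}
The integrand vanishes outside $E_w$, so we may assume that $S\cap E_w\neq\emptyset$. Choose $(\tilde x,\tilde y)\in E_w$ with $\ell_k(\tilde x,\tilde y)\le2\inf_{E_w}\ell_k$. Then $\|y-\tilde y\|\le3\eta\,\ell_k(x,y)$ on $E_w$. Since $K_k$ has Lipschitz constant $\|\nabla K\|_\infty\eta^{-d-1}$, the integrand in \eqref{eq:pointwise} is at most $K_k(w-x-s\tilde y)$. This non-negative function depends only on $x$, so its integral with respect to $m_k$ equals one. This proves the claim.

We multiply \eqref{eq:pointwise} by $\zeta(w)$ and integrate in $w$. As in Step 1, both resulting local means of $\zeta$ differ from $\zeta(x+sy)$ by $o(1)$. Using $cs\,\ell_k\le1$ on $S$ and $m_k(S)\le|B_R|$, we arrive at
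\[
\int_{\|x\|<R}\zeta(x+sy)(1-cs\,\ell_k)_+\,\d m_k\le\int\zeta\,\d w+o(1).
\]
Now \eqref{eq:lsc} and $R\to\infty$ give \eqref{eq:sharp}.
\end{proof}

\subsection{Convexity of the Potential}

Write $Du=\nabla u\,\d x+D^su$, where $D^su$ is singular with respect to the Lebesgue measure. We use the following two facts about maps $u\in BV_{\rm loc}(\R^d;\R^d)$.
\begin{enumerate}[(a)]
\item Up to a null set, $\R^d$ is a countable union of measurable sets on each of which $u$ agrees with a Lipschitz map whose differential equals $\nabla u$ a.e.\ on that set. This follows from the approximate differentiability of $u$, see \cite[Thm 3.83]{AFP} and \cite[3.1.8]{Federer}.
\item The density of $D^su$ with respect to its total variation $|D^su|$ is a matrix of rank one at $|D^su|$-almost every point. This is Alberti's theorem \cite{Alberti}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
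By Lemma~\ref{lem:sym}, both parts of $Du$ are symmetric. We show that both are positive semidefinite.

\textbf{Step 1: The absolutely continuous part.} Let $E$ be a compact subset of one of the sets in (a). Then $\Phi_s(E)$ is compact. We read \eqref{eq:rough} as an inequality between Radon measures and evaluate it on this set. Together with the area formula, this yields
\[
\int_E\nu_x([1,L))\,\d x\le(2+4sL)^d|\Phi_s(E)|\le(2+4sL)^d\int_E|\det(I+s\nabla u)|\,\d x .
\]
By inner regularity, it follows for a.e.\ $x$ that
\[
\nu_x([1,L))\le(2+4sL)^d\,|\det(I+s\nabla u(x))|
\]
for all integers $L\ge2$ and all rational $s>0$. By continuity, this extends to all $s>0$. The left side is positive for large $L$, so $I+s\nabla u(x)$ is invertible for every $s>0$. Hence the symmetric matrix $\nabla u(x)$ has no negative eigenvalue.

\textbf{Step 2: The singular part.} Let $\zeta\in C_c^1(B_R)$ be non-negative. In \eqref{eq:sharp}, we restrict the left side to $x\in B_R$ and use $(1-csr)_+\ge1-csr$. This gives
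\[
\int_{B_R}\frac{\zeta(x+su(x))-\zeta(x)}{s}\,\d x\le c\int_{B_R}\zeta(x+su(x))\,\bar\ell(x)\,\d x .
\]
Since $u$ and $\bar\ell$ are integrable on $B_R$, we can let $s\to0$ by dominated convergence and obtain $\int\langle\nabla\zeta,u\rangle\,\d x\le c\int\zeta\bar\ell\,\d x$. In other words, $\operatorname{tr}Du\ge-c\bar\ell\,\d x$ as measures. Taking singular parts, we find $\operatorname{tr}D^su\ge0$. A symmetric matrix of rank one with non-negative trace is positive semidefinite. So (b) shows that $D^su$ is positive semidefinite.

\textbf{Step 3: Conclusion.} Every mollification of $u$ has a symmetric positive semidefinite Jacobian and is therefore the gradient of a convex function. We normalize these functions to have mean zero on $B_1$. By Poincar\'e's inequality they converge in $L^1_{\rm loc}$, and the limit is a convex function $f$ with $\nabla f=u$ a.e. Thus $\gamma=(\Id,\nabla f)_\#\mu_0=\gamma^*$.
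\end{proof}

\section{Reflow without Noise}\label{sec:nonoise}

We now ask how much of Theorem~\ref{thm:main} can be achieved by minibatch OT alone. The two algorithms of \cite{CH} are
\begin{equation}\label{eq:CH}
\gamma_{n+1}\in\cR(\cF_N(\gamma_n))\qquad\text{and}\qquad\gamma_{n+1}\in\cR_p(\cF_N(\gamma_n)),
\end{equation}
where $\cR$ is defined like $\cR_p$ but without the gradient constraint. In both cases, all limit points are $N$-cyclically monotone \cite[Thm 11 and Section 4.3]{CH}. This means that any $N$ points of the support, not necessarily distinct, satisfy
\begin{equation}\label{eq:cycle}
\sum_{i=1}^N\langle x^{(i+1)}-x^{(i)},y^{(i)}\rangle\le0,\qquad x^{(N+1)}\coloneqq x^{(1)}.
\end{equation}

\subsection{Non-Optimal Fixed Points}

The non-optimal fixed points with Gaussian latent distribution in \cite[Remark 12]{HCD} are not monotone, and those in \cite[Section 5]{CH} have a disconnected latent support. One might therefore hope that a Gaussian latent distribution and a large batch size together enforce optimality. The next proposition, proven in Appendix~\ref{app:fixed}, shows that this is false.

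\begin{proposition}\label{prop:fixed}
Let $\mu_0=\mathcal N(0,I)$ on $\R^2$ and $N\ge2$. There are an absolutely continuous $\mu_1$ with finite second moment and a non-optimal $\gamma\in\Gamma(\mu_0,\mu_1)$ with $\cF_N(\gamma)=\gamma$ and $\cR_p(\gamma)=\{\gamma\}$.
\end{proposition}

\subsection{Optimality Gap of the Limit Points}

Nevertheless, the limit points are nearly optimal. Let $\sigma_i^2$ be the total variance of $\mu_i$. The proof follows a stationary chain which alternates between $\gamma$ and $\gamma^*$, as in Beiglb\"ock's ergodic proof that cyclical monotonicity implies optimality \cite{Beiglboeck}. We close the chain along segments through the mean of $\mu_0$, whose contributions nearly cancel.

\begin{theorem}\label{thm:gap}
Let $N\ge3$ and let $\gamma\in\Gamma(\mu_0,\mu_1)$ be $N$-cyclically monotone. Then
\[
\cG(\gamma)\le\frac{2\sigma_0\sigma_1}{\lfloor N^2/8\rfloor}.
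\]
In particular, $\lim_n\cG(\gamma_n)$ obeys this bound for both iterations in \eqref{eq:CH}.
\end{theorem}
\begin{proof}
After a translation, $\mu_0$ has mean zero. The support $\Sigma$ of $\gamma$ is closed and monotone, and its projection onto the first variable is dense. Given $R$, choose finitely many $(x_i,y_i)\in\Sigma$ such that the convex hull of the $x_i$ contains $B_{R+1}$. For $(x,y)\in\Sigma$ with $\|x\|\le R$, the inequalities $\langle x_i-x,y\rangle\le\langle x_i-x,y_i\rangle$ give a uniform bound on $\|y\|$. Hence every section $\{y:(x,y)\in\Sigma\}$ is non-empty and compact. Its lexicographic minimum $u(x)$ is a Borel function of $x$.

Let $k$ be an integer nearest to $N/4$ and $m\coloneqq N-2k$. Then $k,m\ge1$ and $km=\lfloor N^2/8\rfloor$. By gluing, there are random variables with $(X_j,Y_j)\sim\gamma$ and $(X_{j+1},Y_j)\sim\gamma^*$. They satisfy $\E\langle X_{j+1}-X_j,Y_j\rangle=\cG(\gamma)/2$. We apply \eqref{eq:cycle} to the $N$ points
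\[
0,\ \tfrac1kX_0,\ \dots,\ \tfrac{k-1}kX_0,\ X_0,\ X_1,\ \dots,\ X_m,\ \tfrac{k-1}kX_m,\ \dots,\ \tfrac1kX_m ,
\]
where $X_j$ is paired with $Y_j$ and every other point with its image under $u$. This gives
\[
\frac1k\sum_{j=0}^{k-1}\big\langle X_0,u(\tfrac jkX_0)\big\rangle+\sum_{j=0}^{m-1}\langle X_{j+1}-X_j,Y_j\rangle-\frac1k\langle X_m,Y_m\rangle-\frac1k\sum_{j=1}^{k-1}\big\langle X_m,u(\tfrac jkX_m)\big\rangle\le0 .
\]
All terms are integrable, because monotonicity implies $\langle X_j,u(0)\rangle\le\langle X_j,u(aX_j)\rangle\le\langle X_j,Y_j\rangle$ for $0<a<1$. Since $X_0$ and $X_m$ have the same centered law, the first and the last sum cancel in expectation. What remains is
\[
\frac m2\,\cG(\gamma)\le\frac1k\E\langle X_m,Y_m\rangle\le\frac{\sigma_0\sigma_1}{k}.
\]
Along \eqref{eq:CH} the gap is non-increasing, so its limit is the gap of any limit point.
\end{proof}

The order $N^{-2}$ is sharp. For $\mu_0=\mu_1=\mathcal N(0,I)$ on $\R^2$, the rotation by $\pi/N$ is $N$-cyclically monotone \cite[Example 7]{CH}. Its gap is $4(1-\cos(\pi/N))\sim2\pi^2/N^2$, while the bound of the theorem is asymptotic to $32/N^2$.

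\section{Conclusions}\label{sec:conclusions}

We proved that reflow with gradient constraint and vanishing, non-summable noise converges to optimal transport. The hypotheses concern only the latent distribution and the noise schedule, both of which are chosen by the user. Without noise, the iteration can stop at a non-optimal plan for every batch size $N$, but its gap is then of order at most $N^{-2}$.

\paragraph{Open Questions and Limitations}
Theorem~\ref{thm:rigidity} is proven by compactness. Consequently, the threshold $\eta_*$ in Theorem~\ref{thm:main} is not explicit, and we obtain no convergence rate. Likewise, Theorem~\ref{thm:gap} does not say how many iterations are needed to approach its bound. We also work with exact minimizers of the population loss. The proof of Theorem~\ref{thm:main} tolerates any marginal-preserving update which satisfies \eqref{eq:step} with a larger constant $B$, but we do not treat errors in the marginals. Finally, we do not know whether slowly decaying summable variances suffice, or whether the gradient constraint can be dropped in the presence of noise.

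\appendix
\section{Proof of Proposition~\ref{prop:fixed}}\label{app:fixed}

Let $(q_j)_{j\ge1}$ enumerate the rational numbers, and let $Q$ be the rotation by $\pi/N$. We define
\[
h(r)\coloneqq\sum_{j:\,q_j<r}2^{-j},\qquad H(x)\coloneqq(h(x_1),h(x_2)),\qquad u(x)\coloneqq x+Qx+H(x),
\]
and set $\mu_1\coloneqq u_\#\mu_0$ and $\gamma\coloneqq(\Id,u)_\#\mu_0$. Since $H$ is bounded, $\mu_1$ has a finite second moment. Since $h$ is non-decreasing, $H$ is cyclically monotone and is a gradient in the sense of distributions. As $Q$ is not symmetric, $u$ is not a gradient, and so $\gamma$ is not optimal.

The map $Q+H$ is $N$-cyclically monotone, hence so is $\gamma$. For distinct points $x^{(1)},\dots,x^{(N)}$ and a permutation $\tau$ other than the identity, we have
\[
\sum_{i=1}^N\langle x^{(i)}-x^{(\tau(i))},u(x^{(i)})\rangle\ge\frac12\sum_{i=1}^N\|x^{(i)}-x^{(\tau(i))}\|^2>0 .
\]
Thus the identity is almost surely the unique optimal assignment, and $\cF_N(\gamma)=\gamma$.

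For $t\in(0,1]$, let $u_t\coloneqq(1-t)\Id+tu=\Id+t(Q+H)$. By monotonicity of $Q+H$, we have $\|u_t(x)-u_t(\tilde x)\|\ge\|x-\tilde x\|$. For $t=1$ this shows that preimages of null sets under $u$ are null, so $\mu_1$ is absolutely continuous. It also gives
\[
t\|H(x)-H(\tilde x)\|\le\|u_t(x)-u_t(\tilde x)\|+2\|x-\tilde x\|\le3\|u_t(x)-u_t(\tilde x)\| .
\]
Let $E$ be a product of two bounded intervals of the form $(a,b]$ with rational endpoints. Since $h$ jumps at each endpoint, $\|H(x)-H(\tilde x)\|$ is bounded away from zero for $x\in E$ and $\tilde x\notin E$. Hence the bounded set $u_t(E)$ has positive distance from $u_t(\R^2\setminus E)$. For every $e\in\R^2$, we can therefore cut off the linear function $\langle e,\cdot\rangle$ to obtain $\varphi\in C_c^\infty(\R^2)$ with $\nabla\varphi\circ u_t=e\,1_E$.

Linear combinations of the functions $e\,1_E$ are dense in $L^2(\mu_0;\R^2)$, so they approximate $u-\Id$. This proves $\cL_p(\gamma)=0$. In particular, the constrained and the unconstrained minimizer of \eqref{eq:loss} coincide, and $\cR_p(\gamma)=\cR(\gamma)$. Finally, $\cR(\gamma)=\{\gamma\}$ holds for every $N$-cyclically monotone coupling by \cite[Prop 10(ii)]{CH}.\qed

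\end{document}
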